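# Almost every Hamiltonian cycle of a spatial complete graph is knotted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway and Gordon proved that every spatial $K_7$ has a knotted Hamiltonian cycle. We prove that in every spatial $K_n$, for $n$ large, each knot type accounts for a proportion at most $\exp(-\sqrt n/(\log n)^{24})$ of the Hamiltonian cycles. In particular, almost all Hamiltonian cycles are knotted. As a consequence we prove the Frisch–Wasserman–Delbrück conjecture for Millett's uniform random polygons. The same bound holds for random grid and petal diagrams.

## 1. Introduction

All embeddings are piecewise linear. A *spatial graph* is a graph embedded in $\mathbb R^3$. It is *rectilinear* if its edges are straight. We write $\nabla=\sum a_hz^h$ for the Conway polynomial.

### Previous results

Conway and Gordon [5] showed that every spatial $K_7$ has a knotted Hamiltonian cycle. How many of the $(n-1)!/2$ Hamiltonian cycles of a spatial $K_n$ must be knotted?

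Blain, Bowlin, Foisy, Hendricks and LaCombe [2] proved that at least $(n-1)!/7!$ are, a proportion $1/2520$. Hirano [13] improved this by a factor of three. Morishita and Nikkuni [15, Corollary 1.7] proved that in every rectilinear $K_n$ a uniformly random Hamiltonian knot satisfies
$$\mathbb E\,a_2\ \ge\ (n-5)(n-6)/720. \tag{1}$$
They deduced that $a_2>0$ for a proportion of order at least $n^{-2}$. They also asked for the minimum number of nontrivial Hamiltonian knots, and of those with $a_2>0$ [15, Problem 3.7]. To my knowledge, no known bound guarantees more than a small constant proportion of knotted cycles.

The question is related to the Frisch–Wasserman–Delbrück conjecture, which says that a long random closed curve is knotted with probability tending to one. For lattice polygons and equilateral polygons this was proved by finding small connected summands [7, 17, 21]. That method is not expected to work when the steps are as long as the diameter of the curve.

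For one such model, random petal diagrams, Even-Zohar, Hass, Linial and Nowik [9] proved that each knot type has probability $O(n^{-1/10})$. Witte [22] then proved the conjecture for random grid diagrams, also with a polynomial rate. For Millett's *uniform random polygon* [14], which joins $n$ independent uniform points of a cube, the conjecture is listed as open in [9]. The recent paper [11] cites only numerical evidence for it.

### New results

Put $\varepsilon_n=\exp\big(-\sqrt n/(\log n)^{24}\big)$.

**Theorem A.** *There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, take any spatial embedding of $K_n$ or $K_{n,n}$, and let $\mathbf K$ be the knot formed by a uniformly random Hamiltonian cycle.*

1. *For every knot type $K$, we have $\mathbb P(\mathbf K\cong K)\le\varepsilon_n$.*
2. *With probability at least $1-\exp(-n^{1/26})$, the Conway polynomial of $\mathbf K$ has degree greater than $2n^{1/26}$, and hence $\mathbf K$ has genus greater than $n^{1/26}$.*

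So the minimum number of knotted Hamiltonian cycles, over all embeddings or over rectilinear ones, is $(1-o(1))(n-1)!/2$. Moreover, every spatial $K_n$ contains at least $1/\varepsilon_n$ different Hamiltonian knot types.

**Theorem B.** *For $n\ge n_0$, both conclusions of Theorem A hold for:*

1. *the closed polygon through $n$ independent points drawn from any distribution on $\mathbb R^3$ that gives every plane measure zero (for example Gaussian, or uniform on a cube, ball or sphere);*
2. *a uniformly random $n\times n$ grid diagram of a knot;*
3. *a uniformly random petal diagram with $n$ petals, $n$ odd.*

We also determine the order of magnitude in the other version of the Morishita–Nikkuni problem.

**Theorem C.** *There is an absolute $c>0$ such that every rectilinear $K_n$, $n\ge7$, has at least $c\,(n-1)!$ Hamiltonian knots with $a_2\ge (n-5)(n-6)/1440$.*

The exponents $24$ and $1/26$ are not optimized. Simulations suggest exponential decay for uniform random polygons (see [11]), which we do not prove.

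### Method

As in [9], we apply independent local swaps and study their effect on finite type invariants. That paper uses the single invariant $a_2$. We use about $\sqrt n$ invariants at once, with no information about the embedding. The steps are as follows.

- Finite type invariants are polynomials in the swaps, and their leading terms depend only on linking numbers (§2).
- The Conway–Gordon theorem for $K_6$ forces these linking numbers to form matrices of large rank modulo 2 (§3).
- Large rank lets us combine swaps so that they link in a prescribed pattern modulo a high power of 2, without changing the distribution of the knot (§4).
- An algebraic estimate bounds the number of solutions of the resulting equations, whatever their lower-order terms are (§5).

### Facts used

We use the following published results. See [3] for background on (F2) and (F4). The *symbol* of a Vassiliev invariant of order at most $h$ is the function it induces on chord diagrams with $h$ chords.

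**(F1)** In every spatial $K_6$, the linking numbers of the ten pairs of disjoint triangles have odd sum [5].

**(F2)** Every rational function on diagrams with $h$ chords that satisfies the one-term and four-term relations is the symbol of a rational invariant of order at most $h$ (Kontsevich).

**(F3)** Let $V_d$ be the rational span of the diagrams with $d$ chords, modulo those relations and modulo all connected sums of two nonempty diagrams. This space is isomorphic to the primitive space in degree $d$. For all large $d$, $\dim V_d\ge e^{\sqrt d}$ (Dasbach [6]).

**(F4)** The coefficient $a_h$ has order at most $h$. Its symbol is $1$ if oriented surgery along all chords gives a single circle, and $0$ otherwise.

## 2. Cubes of knots

An *$m$-cube* is a family of embeddings $K(x):S^1\to\mathbb R^3$, $x\in\{0,1\}^m$, together with disjoint closed arcs $J_1,\dots,J_m$ in this order on the oriented circle, such that:

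- outside the interiors of the $J_i$, the map $K(x)$ does not depend on $x$;
- on $J_i$, it is a path $A_i^{x_i}$ depending only on $x_i$.

The 1-cycles $C_i=A_i^1-A_i^0$ have pairwise disjoint supports. Put $\ell_{ij}=\operatorname{lk}(C_i,C_j)$ for $i\ne j$. We regard a set of disjoint pairs in $\{1,\dots,m\}$ as a chord diagram. Every function on $\{0,1\}^m$ is identified with the multilinear polynomial representing it.

The next lemma is a form of Goussarov's theorem [12]; see also [1].

**Lemma 1.** *Let $v$ have order at most $h$ and symbol $w$. Then $v(K(x))$ has degree at most $2h$, and its part of degree $2h$ is*
$$\sum_\mu w(\mu)\prod_{\{i,j\}\in\mu}\ell_{ij}x_ix_j ,$$
*where $\mu$ runs over all sets of $h$ disjoint pairs.*

*Proof.* Each coefficient is an alternating sum over a subcube. It therefore suffices to evaluate
$$\Phi=\sum_x(-1)^{m-|x|}v(K(x))$$
for cubes with $m\ge 2h$. More generally, allow the fixed part of the knots to have $t$ double points, with chord diagram $D$. We claim that $\Phi=0$ if $m+2t>2h$, and that
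$$\Phi=\sum_\mu w(D\cup\mu)\prod_{\{i,j\}\in\mu}\ell_{ij}\qquad\text{if }m+2t=2h,$$
where $\mu$ runs over the perfect matchings of $\{1,\dots,m\}$.

We use induction on $m$. The case $m=0$ is the definition of order and symbol.

For $m>0$, enlarge $J_1$ slightly and move $A_1^0$ to $A_1^1$ by a generic homotopy fixed near the endpoints. By the Vassiliev skein relation, $\Phi$ is a sum of contributions from the crossing changes in this homotopy.

A crossing of the moving path with itself or with the fixed part contributes, up to sign, an alternating sum with parameters $(m-1,t+1)$. This vanishes by induction.

A crossing of sign $\sigma$ with $A_j^\epsilon$ contributes $\sigma(-1)^{1-\epsilon}$ times an alternating sum with parameters $(m-2,t+1)$, whose new chord joins $J_1$ to $J_j$. (If $A_j^0$ and $A_j^1$ overlap at the crossing, count it once for each.) For fixed $j$, the numbers $\sigma(-1)^{1-\epsilon}$ sum to $\ell_{1j}$. The claim follows by induction, on grouping the matchings by the partner $j$ of $1$. ∎

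**Definition.** Let $0<\delta<1$. A random $m$-cube is *$\delta$-linked* if there is a fixed positive integer $\lambda$ dividing all $\ell_{ij}$ such that the following holds. For all $k,t\ge1$ and all pairwise disjoint $k$-subsets $I_1,I_1',\dots,I_t,I_t'$ of $\{1,\dots,m\}$,
$$\mathbb P\Big(\operatorname{rank}_{\mathbb F_2}(\ell_{ij}/\lambda)_{i\in I_e,\,j\in I'_e}<\delta k\ \text{ for all } e\le t\Big)\le(1-\delta)^t. \tag{2}$$
The *random knot of the cube* is $K(X)$, where $X$ is uniform on $\{0,1\}^m$ and independent of the cube.

We will have $\lambda=1$ except for petal diagrams.

## 3. Linking matrices have linear rank

In Lemma 2 and its proof, cycle spaces, linking numbers and ranks are taken over $\mathbb F_2$. "Disjoint" means vertex-disjoint. The final step, which bounds the rank of a form through its symmetrization, is in the spirit of the rank arguments in [8, 10].

**Lemma 2.** *There is an absolute $\delta>0$ with the following property. Take any spatial complete bipartite graph with at least $19k$ vertices in each part. Choose pairwise disjoint 4-cycles $A_1,\dots,A_k,B_1,\dots,B_k$ uniformly at random. Then the matrix $M=(\operatorname{lk}(A_i,B_j))$ has rank at least $\delta k$ with probability at least $\delta$.*

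*Proof.* Let $H=K_{6,15}$. We first prove the following.

$(*)$ *If a bilinear form $\beta$ on the cycle space of a spatial $H$ agrees with $\operatorname{lk}$ on all ordered pairs of disjoint 4-cycles, then $\beta$ is not symmetric.*

Every cycle of $H$ is a sum of 4-cycles on its own vertices. Hence $\beta=\operatorname{lk}$ on all pairs of disjoint cycles. The graph $H$ contains a subdivided $K_6$. For distinct $a,b\in\{1,\dots,5\}$, let $[ab]$ be its triangle on $a,b,6$. The complementary triangle is the sum of the three $[cd]$ with $\{c,d\}\subset\{1,\dots,5\}\setminus\{a,b\}$. By (F1),
$$\sum\beta([ab],[cd])=1,$$
where the sum is over ordered pairs of disjoint 2-subsets of $\{1,\dots,5\}$. For symmetric $\beta$ the terms would cancel in pairs. This proves $(*)$.

Let $\rho=\mathbb E\operatorname{rank}M$. Along with the $A_i$ and $B_j$, choose labelled copies $H_1,\dots,H_k$ of $H$, uniformly subject to all these subgraphs being disjoint. For a 4-cycle $P$ of $H$, let $P_i$ be its copy in $H_i$.

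Call $i$ *good* if both conditions below hold for every ordered pair $(P,Q)$ of 4-cycles of $H$.

(i) Form the linking matrix with rows $A_1,\dots,A_k,P_i$, whose columns are $B_1,\dots,B_k$ and all the $Q_j$ disjoint from $P_i$. Its last row lies in the span of the other rows.

(ii) The column $(\operatorname{lk}(A_h,Q_i))_{h\le k}$ lies in the column space of $M$.

For fixed $i,P,Q$, the cycles in (i) form a uniformly random family of disjoint 4-cycles. Their matrix splits into four submatrices of size at most $k\times k$, so its expected rank is at most $4\rho$. In any matrix, the number of rows outside the span of the other rows is at most the rank. The rows here are exchangeable, so (i) fails with probability at most $4\rho/k$. The same argument for columns gives the same bound for (ii). If $\nu$ is the number of 4-cycles in $H$, the expected number of good indices is therefore at least $k-8\nu^2\rho$.

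Choose a matrix $M^+$ with $MM^+M=M$. On the cycle space of $H_1\cup\dots\cup H_k$ define
$$\beta(y,z)=(\operatorname{lk}(y,B_j))_j\;M^+\;(\operatorname{lk}(A_h,z))_h ,$$
with the first factor a row and the last a column. Then $\operatorname{rank}\beta\le\operatorname{rank}M$.

Let $i,j$ be good, possibly equal, and let $P_i,Q_j$ be disjoint. By (ii), $(\operatorname{lk}(A_h,Q_j))_h=M\gamma$ for some column $\gamma$. By (i), there is a row $\alpha$ with $(\operatorname{lk}(P_i,B_h))_h=\alpha M$ and $\operatorname{lk}(P_i,Q_j)=\alpha M\gamma$. Thus
$$\beta(P_i,Q_j)=\alpha MM^+M\gamma=\operatorname{lk}(P_i,Q_j).$$

Consider $\beta+\beta^{T}$ on the direct sum of the cycle spaces of the good $H_i$. Its off-diagonal blocks vanish, because $\operatorname{lk}$ is symmetric. Its diagonal blocks are nonzero, by $(*)$. So there are at most $2\operatorname{rank}M$ good indices.

Taking expectations gives $\rho\ge k/(2+8\nu^2)$. Since $\operatorname{rank}M\le k$, the lemma holds with $\delta=1/(4+16\nu^2)$. ∎

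**Lemma 3.** *Let $m=\lfloor n/24\rfloor$. The knot $\mathbf K$ of Theorem A, with a random orientation, is distributed as the random knot of a $\delta$-linked $m$-cube, where $\delta$ is absolute. So is the random petal knot.*

*Proof. Spatial graphs.* List the vertices in uniformly random order $v_1,v_2,\dots$, alternating between the two parts in the case of $K_{n,n}$. For $i\le m$, write
$$(a,u,b,v,c)=(v_{6i-5},\dots,v_{6i-1}).$$
Let $A_i^0$ be the path $aubvc$, and let $A_i^1$ be the path $avbuc$. This defines a random cube in which each $K(x)$ is a uniformly random Hamiltonian knot. Modulo 2, the cycle $C_i$ is the 4-cycle $aucv$.

Condition on the set of vertices in even positions. The $m$ four-cycles are then uniformly random disjoint 4-cycles in a complete bipartite graph whose parts have size at least $12m$. Reveal those indexed by $I_e\cup I_e'$, for $e=1,\dots,t$ in turn. At each step, at least $10m\ge20k$ vertices of each part are unused. Applying Lemma 2 to the unused vertices gives (2) with $\lambda=1$.

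*Petal diagrams.* Here $n$ horizontal strands pass through a vertical axis. Strand $i$ has direction angle $i(\pi+\pi/n)$, and the heights form a uniformly random permutation. Consecutive strands are joined by petals, which create no further crossings in the vertical projection.

Let the $j$th coordinate of the cube exchange the heights of strands $3j-1$ and $3j$. The arc $J_j$ consists of these two strands and their three adjacent petals.

For $i<i'$, a crossing of strand $i$ over strand $i'$ has sign $(-1)^{i+i'}$, up to a global sign. Suppose that coordinates $j,j'$ involve the heights $\{h,h'\}$ and $\{g,g'\}$. Counting crossings of $C_j$ over $C_{j'}$ gives
$$\ell_{jj'}=\pm4\,\big(1_{h>g}-1_{h'>g}-1_{h>g'}+1_{h'>g'}\big).$$
Take $\lambda=4$. For disjoint sets $y,z$ of heights, both of even size, define
$$\operatorname{lk}(y,z)=\#\{(h,g)\in y\times z:h>g\}\bmod2 .$$
This pairing is symmetric and bilinear, and it computes $\ell_{jj'}/4$ modulo 2.

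The proof of Lemma 2 now applies with 2-subsets in place of 4-cycles, even subsets as the cycle space, and a set of four points as $H$. Only $(*)$ needs checking. Exactly one of the three splittings of four points into two pairs is interlaced. So, with $a=\{1,2\}$, $b=\{1,3\}$, $c=\{1,4\}$, we get
$$\beta(a,b+c)+\beta(b,a+c)+\beta(c,a+b)=1,$$
which is impossible for symmetric $\beta$. Revealing the pairs of heights in turn gives (2) as before. ∎

## 4. Prescribing the linking numbers

**Lemma 4.** *Take a $\delta$-linked random $m$-cube. Let $E$ be a perfect matching of $\{1,\dots,2S\}$, let $s\ge1$ be an integer, and suppose $m\ge30sS^2/\delta$. Then there is a random $2S$-cube $K'$, with linking numbers $\lambda\ell'_{pq}$ where $\ell'_{pq}\in\mathbb Z$, such that:*

1. *its random knot has the same distribution as that of the original cube;*
2. *$\ell'_{pq}\equiv0\pmod{2^s}$ whenever $\{p,q\}\notin E$;*
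3. *for every $T\subset E$, the probability that $\ell'_{pq}$ is even for all $\{p,q\}\in T$ is at most $(1-\delta/4)^{|T|}$.*

*Proof.* Put $k=\lceil14sS/\delta\rceil$, so that $2Sk\le m$. Let $I_1,\dots,I_{2S}$ be consecutive blocks of $k$ coordinates. Condition on the original cube, and put $M_{pq}=(\ell_{ij}/\lambda)_{i\in I_p,\,j\in I_q}$. Fix the coordinates outside the blocks uniformly at random.

We will choose two points $\xi_p^0,\xi_p^1\in\{0,1\}^{I_p}$ for each $p$. Then $K'(y)$ is defined as $K(x)$, where $x|_{I_p}=\xi_p^{y_p}$. This is a cube, and with $\eta_p=\xi_p^1-\xi_p^0$ we have
$$\ell'_{pq}=\eta_p^TM_{pq}\eta_q .$$

Process the chords of $E$ one at a time. At the chord $\{p,q\}$, partition the points $\xi\in\{0,1\}^{I_p}$ according to the residues
$$\xi^TM_{pp'}\eta_{p'}\bmod 2^s ,$$
where $p'$ runs over the ends of the earlier chords. There are at most $2^{2sS}$ classes. Choose $\xi_p^0$ uniformly from $\{0,1\}^{I_p}$, and then choose $\xi_p^1$ uniformly from the class of $\xi_p^0$. Do the same for $q$, independently.

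Property 2 holds by construction. For each fixed $y$, the pair $(\xi_p^{y_p},\xi_q^{y_q})$ is uniform given all choices at earlier chords. So the resulting $x$ is uniform, which gives property 1.

For property 3 we use the standard inner-product estimate (Lindsey's lemma; see [4]). Suppose that $M_{pq}$ has rank $\rho\ge\delta k\ge4sS+10$ modulo 2, and condition on the earlier choices. With probability at least $3/4$, the two chosen classes $Y_p,Y_q$ both have size at least $2^{k-2sS-3}$. Given the classes, the four chosen points are independent and uniform in their classes.

The $2^k\times2^k$ matrix with entries $(-1)^{\xi^TM_{pq}\zeta}$ has operator norm $2^{k-\rho/2}$. Indeed, its Gram matrix is $2^k$ times a direct sum of all-ones blocks of size $2^{k-\rho}$. Fix $\xi_p^0,\xi_q^0$, and apply this bound to the indicator vectors of the translates $Y_p+\xi_p^0$ and $Y_q+\xi_q^0$ modulo 2. For large classes as above we obtain
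$$\big|\mathbb E(-1)^{\ell'_{pq}}\big|\le\frac{2^{k-\rho/2}}{\sqrt{|Y_p||Y_q|}}\le2^{2sS+3-\rho/2}\le\frac14 .$$
So $\ell'_{pq}$ is odd with conditional probability at least $\frac34\cdot\frac38>\frac14$.

For $e=\{p,q\}$, let $Z_e$ be the indicator that $M_{pq}$ has rank less than $\delta k$ modulo 2. Given the original cube, the probability in property 3 is at most $\prod_{e\in T}(\frac34+\frac14Z_e)$. Expanding the product and using (2), its expectation is at most $(\frac34+\frac14(1-\delta))^{|T|}$. ∎

## 5. Counting zeros from leading terms

Let $\mathcal O$ be the ring of rationals with odd denominator, and let $\Bbbk$ be the algebraic closure of $\mathbb F_2$. A bar denotes reduction modulo 2. For an integer $d\ge2$, set
$$b=256d^4,\qquad s=4db^3+1. \tag{3}$$

Take $2bq$ variables $x_{ae},x'_{ae}$, with $1\le a\le q$ and $1\le e\le b$. Let $R$ be the rational polynomial ring in these variables modulo their squares. As a vector space, $R$ is the space of multilinear polynomials. Let $R_{\mathcal O}$ be the subring of elements with coefficients in $\mathcal O$. Given odd integers $c_{ae}$, put
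$$L_a=\sum_{e=1}^bc_{ae}x_{ae}x'_{ae}\in R_{\mathcal O}.$$

**Proposition 5.** *Let $q\le rd$. Let $f_1,\dots,f_r$ be rational multilinear polynomials with $\deg f_i\le2h_i$, where $1\le h_i\le d$. Suppose that the part $F_i$ of $f_i$ of degree $2h_i$ satisfies, in $R$,*
$$F_i=P_i(L_1,\dots,L_q)+2^sG_i ,$$
*where $G_i\in R_{\mathcal O}$ and $P_i\in\mathcal O[t_1,\dots,t_q]$ is homogeneous of degree $h_i$. Suppose also that the common zero set of $\bar P_1,\dots,\bar P_r$ in $\Bbbk^q$ has codimension $r$.*

*Then the common zero set $U\subset\{0,1\}^{2bq}$ of $f_1,\dots,f_r$ has density at most $e^{-r}$.*

Step 1 below is the usual Hilbert function argument [16, 20]. The use of $\mathfrak{sl}_2$ in Step 2 follows [19].

*Proof.* **Step 1: $|U|\le\dim R/(F_1,\dots,F_r)$.**

Choose monomials forming a basis of this graded quotient. In $R$, any monomial of degree $k$ equals a combination of the chosen monomials plus $\sum g_iF_i$, with $g_i$ homogeneous of degree $k-2h_i$. The pointwise product $g_if_i$ vanishes on $U$, and it differs from the product $g_iF_i$ in $R$ by terms of degree less than $k$. By induction on $k$, the chosen monomials span all functions on $U$.

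**Step 2: a lattice on which the error terms vanish modulo 2.**

Rescaling the variables by units of $\mathcal O$ is an automorphism of $R_{\mathcal O}$. So, in bounding the dimension of the quotient, we may assume that all $c_{ae}=1$. Then $R=B^{\otimes q}$, where
$$B=\mathbb Q[x_e,x'_e:e\le b]/(x_e^2,\,x_e'^2),\qquad\dim B=4^b .$$

Let $L$ be multiplication by $\sum x_ex'_e$ on $B$, and let $L^*$ be its transpose in the monomial basis. The commutator $[L,L^*]$ acts in degree $j$ as the scalar $j-b$. Thus $B$ is an $\mathfrak{sl}_2$-module whose irreducible summands have dimension at most $b+1$.

Put $W=\ker L^*$. Its dimension $g$ is the number of irreducible summands, which is the total dimension of the weight spaces of weights $0$ and $1$:
$$g=\binom{2b}{b}+\binom{2b}{b+1}\le\frac{2\cdot4^b}{\sqrt b}.$$
The operator $LL^*$ is diagonalizable with kernel $W$. Its nonzero eigenvalues have the form $j(h+1-j)$ with $1\le j\le h\le b$, so they are integers in $[1,b^2]$.

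Let $B_{\mathcal O}$ be the $\mathcal O$-span of the monomials, and define
$$W_{\mathcal O}=W\cap B_{\mathcal O},\qquad\Lambda=\sum_{j\ge0}L^jW_{\mathcal O}.$$
The operator $\prod_{j=1}^{b^2}(j-LL^*)$ maps $B_{\mathcal O}$ into $W_{\mathcal O}$. Expanding the product gives
$$(b^2)!\,B_{\mathcal O}\subset W_{\mathcal O}+LB_{\mathcal O}.$$
Iterate this $b+1$ times and use $L^{b+1}=0$. The 2-adic valuation of $((b^2)!)^{b+1}$ is at most $2b^3$, so
$$2^{2b^3}B_{\mathcal O}\subset\Lambda\subset B_{\mathcal O}. \tag{4}$$
Hence $\Lambda$ is a free $\mathcal O$-module of rank $4^b$, generated by $g$ elements over $\mathcal O[L]$.

Each $L_a$ preserves the lattice $\Lambda^{\otimes q}\subset R$. By (4), so does $2^{2b^3}$ times any single variable. Since $G_i$ has degree at most $2d$, the choice of $s$ in (3) shows that $2^sG_i$ maps this lattice into twice itself. So $F_i$ preserves the lattice and acts modulo 2 as $\bar P_i(L_1,\dots,L_q)$.

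Put $M=\Lambda\otimes_{\mathcal O}\Bbbk$. Regard $M^{\otimes q}$ as a module over $A=\Bbbk[t_1,\dots,t_q]$, with $t_a$ acting as $L_a$. Let $I=(\bar P_1,\dots,\bar P_r)\subset A$. The rank of the map $(z_i)\mapsto\sum F_iz_i$ cannot increase on reduction modulo 2. Therefore
$$\dim_{\mathbb Q}R/(F_1,\dots,F_r)\le\dim_\Bbbk M^{\otimes q}/IM^{\otimes q}. \tag{5}$$

**Step 3: Bézout's theorem.**

Put $N=8d$. The nilpotent operator $L$ has at most $g$ Jordan blocks on $M$. Cutting the blocks into pieces of length at most $N$ gives a filtration of $M$ whose factors are quotients of $\Bbbk[t]/(t^N)$. The number of factors is at most
$$\frac{4^b}N+g\le\frac{4^b}{N}\Big(1+\frac1d\Big).$$
So $M^{\otimes q}$ has a filtration with at most $(4^b/N)^q(1+1/d)^q$ factors, each a quotient of $A/(t_1^N,\dots,t_q^N)$.

The only common zero of the forms $t_a^N$ is the origin, and $\Bbbk$ is infinite. Starting from the zero set of $I$, we can therefore choose $q-r$ linear combinations of these forms in succession, each lowering the dimension by one. Together with the $\bar P_i$ they form a homogeneous system of parameters of $A$. The quotient by such a system has dimension equal to the product of the degrees. Thus
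$$\dim A/\big(I+(t_1^N,\dots,t_q^N)\big)\le d^rN^{q-r}.$$

Tensoring with $A/I$ is right exact, so we may sum this bound over the factors of the filtration. With Step 1 and (5), this gives
$$\frac{|U|}{4^{bq}}\le\Big(\frac dN\Big)^r\Big(1+\frac1d\Big)^{q}\le\Big(\frac e8\Big)^r\le e^{-r}.\qquad∎$$

## 6. Proofs of Theorems A and B

In this section chord diagrams have a base point, so that they can be concatenated. Let $D$ have $q$ chords, and let $\alpha\in\mathbb Z_{\ge0}^q$. Write $D^\alpha$ for the diagram obtained by replacing chord $a$ with $\alpha_a$ adjacent, parallel, noncrossing copies. For a function $w$ on diagrams with $h$ chords, define
$$P_{w,D}(t_1,\dots,t_q)=\sum_{|\alpha|=h}w(D^\alpha)\frac{t^\alpha}{\alpha!},\qquad\text{where }\alpha!=\prod_a\alpha_a! .$$

Let $\mathcal V$ be a family of rational knot invariants. Call $D$ *$(r,d)$-regular for $\mathcal V$* if there are $v_1,\dots,v_r\in\mathcal V$ and integers $1\le h_i\le d$ such that:

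- $v_i$ has order at most $h_i$, and its symbol $w_i$ takes values in $\mathcal O$;
- each $P_{w_i,D}$ has coefficients in $\mathcal O$;
- the reductions $\bar P_{w_i,D}$ have a common zero set of codimension $r$ in $\Bbbk^q$.

**Proposition 6.** *For each $\delta$ there is a constant $C$ with the following property. Let $d\ge2$, and let $\mathbf K$ be the random knot of a $\delta$-linked $m$-cube with*
$$m\ge Cr^2d^{23}(\log d)^2 .$$
*Let $D_1,\dots,D_{2r}$ be diagrams with at most $d$ chords each. Suppose that the concatenation of any $r$ of them, taken in order, is $(r,d)$-regular for $\mathcal V$. Then for any rationals $(c_v)_{v\in\mathcal V}$,*
$$\mathbb P\big(v(\mathbf K)=c_v\text{ for all }v\in\mathcal V\big)\le2e^{-r}.$$

*Proof.* Take $b,s$ from (3). Choose an integer $u=O_\delta(\log d)$ with $db(1-\delta/4)^u\le e^{-3}$.

Concatenate $D_1,\dots,D_{2r}$. Replace each chord by $bu$ parallel copies, divided into $b$ groups of size $u$. The resulting matching $E$ has $S\le2rdbu$ chords. Since $sS^2=O_\delta(r^2d^{23}(\log d)^2)$, Lemma 4 applies for suitable $C$. So we may take $\mathbf K=K'(Y)$, with $Y$ uniform and independent of $K'$.

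Say that $D_j$ *survives* if each of its at most $db$ groups contains a chord with odd $\ell'$. By property 3 of Lemma 4, the probability that at least $r$ diagrams fail to survive is at most
$$\binom{2r}{r}(db)^r(1-\delta/4)^{ur}\le4^re^{-3r}\le e^{-r}.$$

Now fix a cube $K'$ with at least $r$ survivors. Select $r$ of them, and let $D$ be their concatenation. It has $q\le rd$ chords. Select one odd chord in each of their groups, and condition on all coordinates of $Y$ other than the ends of the selected chords.

What remains is a uniformly random vertex of a $2bq$-cube. Name its coordinates $x_{ae},x'_{ae}$, these being the two ends of the $e$th selected copy of chord $a$. The corresponding value $c_{ae}$ of $\ell'$ is odd. All other values of $\ell'$ in this cube are divisible by $2^s$.

Let $v_1,\dots,v_r$ witness the regularity of $D$. Let $f_i$ be the function $\lambda^{-h_i}(v_i-c_{v_i})$ on this cube. Its part $F_i$ of degree $2h_i$ is given by Lemma 1. Every term that uses a pair other than a selected chord lies in $2^sR_{\mathcal O}$. In $R$ we have
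$$\frac{L_a^j}{j!}=\sum_{\substack{T\subset\{1,\dots,b\}\\|T|=j}}\ \prod_{e\in T}c_{ae}x_{ae}x'_{ae},$$
so the remaining terms sum to $P_{w_i,D}(L_1,\dots,L_q)$.

By Proposition 5, all $f_i$ vanish with conditional probability at most $e^{-r}$. Adding the probability of too few survivors completes the proof. ∎

From now on, $\mathbf K$ is any of the random knots in Lemma 3, so $m=\lfloor n/24\rfloor$ and $\delta$ is absolute.

### The probability of a knot type

Put
$$d=\lceil(\log n)^2\rceil,\qquad r=\big\lceil\sqrt n/(\log n)^{24}\big\rceil+2 .$$
Then $r^2d^{23}(\log d)^2=o(n)$. By (F3), $\dim V_d\ge n\ge2r$ for large $n$. Let $\mathcal V$ consist of all rational invariants of order at most $d$.

For each diagram $D$ with exactly $d$ chords, consider the polynomial
$$\mathbf P_D(t)=\sum_{|\alpha|=d}[D^\alpha]\frac{t^\alpha}{\alpha!},$$
which has coefficients in $V_d$. Let $\Gamma\subset V_d$ be the $\mathcal O$-span of the coefficients of all these polynomials. It is finitely generated. It contains every $[D]$, as one sees by taking $\alpha=(1,\dots,1)$. So $\Gamma$ is free of rank $\dim V_d$.

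The coefficients of the reductions $\bar{\mathbf P}_D$ span $\Gamma\otimes_{\mathcal O}\Bbbk$. Since $\Bbbk$ is infinite, the values of these polynomials span it too. We can therefore choose diagrams $D_1,\dots,D_{2r}$, with repetitions allowed, and points $\tau_j\in\Bbbk^d$, such that the vectors
$$z_j=\bar{\mathbf P}_{D_j}(\tau_j),\qquad j=1,\dots,2r,$$
are linearly independent. In particular, each $\tau_j\ne0$.

Let $J$ be a set of $r$ indices, and let $D$ be the concatenation of the $D_j$ with $j\in J$. Among the coordinate functionals of an $\mathcal O$-basis of $\Gamma$, choose $w_1,\dots,w_r$ such that the matrix $(\bar w_i(z_j))_{i\le r,\,j\in J}$ is invertible. By (F2), the $w_i$ are symbols of invariants in $\mathcal V$. They take values in $\mathcal O$ on diagrams. Because they vanish on connected sums,
$$P_{w_i,D}=\sum_{j\in J}w_i\big(\mathbf P_{D_j}(t^{(j)})\big),$$
where $t^{(j)}$ denotes the variables belonging to $D_j$. This polynomial has coefficients in $\mathcal O$.

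Restrict the reductions to the $r$-dimensional subspace given by $t^{(j)}=\theta_j\tau_j$, $\theta_j\in\Bbbk$. They become
$$\sum_{j\in J}\bar w_i(z_j)\,\theta_j^d,\qquad i=1,\dots,r,$$
and their only common zero is $\theta=0$. An algebraic cone that meets an $r$-dimensional linear subspace only at the origin has codimension at least $r$. Our cone is defined by $r$ equations, so its codimension is exactly $r$. Thus $D$ is $(r,d)$-regular for $\mathcal V$.

Apply Proposition 6 with $c_v=v(K)$. Each oriented knot type $K$ has probability at most $2e^{-r}\le\varepsilon_n/2$. Hence each unoriented type has probability at most $\varepsilon_n$.

### The degree of the Conway polynomial

Now put $r=\lceil n^{1/26}\rceil+1$ and $d=4r$. Again $r^2d^{23}(\log d)^2=o(n)$. Let $\mathcal V=\{a_{2i}:r<i\le2r\}$.

Let $\mathsf X$ be the diagram of two crossing chords, and let every $D_j$ be the concatenation of two copies of $\mathsf X$. A concatenation $D$ of $r$ of the $D_j$ consists of $2r$ copies of $\mathsf X$.

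By (F4), the Conway symbol is multiplicative under concatenation. On $\mathsf X^\alpha$ it equals $1$ for $\alpha=(0,0)$ and $\alpha=(1,1)$. It equals $0$ for all other $\alpha$, since an isolated chord or two adjacent parallel chords produce an extra circle. So the polynomial attached to $a_{2i}$ and $D$ is the elementary symmetric function
$$e_i(t_1t_1',\dots,t_{2r}t_{2r}').$$

Over any field, $e_{r+1},\dots,e_{2r}$ all vanish exactly when $\prod_j(1+t_jt_j'z)$ has degree at most $r$ in $z$. This happens exactly when at least $r$ of the products $t_jt'_j$ vanish, which defines a set of codimension $r$.

So Proposition 6 applies, and
$$\mathbb P(\deg\nabla_{\mathbf K}\le2r)\le2e^{-r}\le\exp(-n^{1/26}).$$
The genus is at least $\frac12\deg\nabla$. This completes the proof of Theorem A and of Theorem B(3).

### Polygons and grid diagrams

In Theorem B(1), the points are almost surely in general position, so they span a rectilinear $K_n$. Given the unordered set of points, their order is uniform. The polygon is then a uniformly random Hamiltonian cycle, and Theorem A applies.

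For Theorem B(2), realize the $n$ rows of the grid as segments at height $0$ and the $n$ columns as segments at height $1$. Join each row to each column by a vertical segment at their grid point. Contracting each row and each column to a vertex gives a spatial $K_{n,n}$. Its Hamiltonian cycles correspond bijectively to the one-component $n\times n$ grid diagrams, with the same knot types. Theorem A applies again. ∎

## 7. Proof of Theorem C

Fix a generic projection of the rectilinear $K_n$. Order the vertices uniformly at random. Let $e_1,\dots,e_n$ be the oriented edges of the resulting cycle, based at its first vertex.

The Polyak–Viro formula [18] expresses $a_2$ as the sum of $\operatorname{sign}(p)\operatorname{sign}(p')$ over the pairs of crossings that are met in the order: $p$ over, $p'$ under, $p$ under, $p'$ over. Two straight edges cross at most once. Hence
$$a_2=\sum_{i\le j\le k\le l}T_{ijkl},$$
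where $T_{ijkl}\in\{0,\pm1\}$ is the contribution with these four passages on $e_i,e_j,e_k,e_l$. It depends only on these four oriented edges.

Consider a product $T_{ijkl}T_{i'j'k'l'}$ in which one of the eight indices has cyclic distance at least 2 from the other seven. Exchange the two ends of that edge in the ordering. This is a measure-preserving involution, and it leaves the other seven edges unchanged. It reverses the sign of exactly one of the crossings involved and preserves the order of the passages. So the product has expectation zero.

In every other product, the eight indices form at most four clusters of equal or adjacent values. There are $O(n^4)$ such choices. Therefore $\mathbb E\,a_2^2\le C'n^4$ for an absolute constant $C'$.

Put $\mu=(n-5)(n-6)/720$. By (1) and the Cauchy–Schwarz inequality,
$$\mu\le\mathbb E\,a_2\le\frac\mu2+\sqrt{C'n^4\;\mathbb P(a_2\ge\mu/2)}.$$
So $\mathbb P(a_2\ge\mu/2)\ge\mu^2/(4C'n^4)$, which is bounded below by a positive constant for $n\ge7$. ∎

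## References

1. D. Bar-Natan, *Bracelets and the Goussarov filtration of the space of knots*, Geom. Topol. Monogr. 4 (2002), 1–12.
2. P. Blain, G. Bowlin, J. Foisy, J. Hendricks, J. LaCombe, *Knotted Hamiltonian cycles in spatial embeddings of complete graphs*, New York J. Math. 13 (2007), 11–16.
3. S. Chmutov, S. Duzhin, J. Mostovoy, *Introduction to Vassiliev Knot Invariants*, Cambridge University Press, 2012.
4. B. Chor, O. Goldreich, *Unbiased bits from sources of weak randomness and probabilistic communication complexity*, SIAM J. Comput. 17 (1988).
5. J. H. Conway, C. McA. Gordon, *Knots and links in spatial graphs*, J. Graph Theory 7 (1983), 445–453.
6. O. Dasbach, *On the combinatorial structure of primitive Vassiliev invariants III: a lower bound*, Commun. Contemp. Math. 2 (2000); arXiv:math/9806086.
7. Y. Diao, *The knotting of equilateral polygons in $\mathbb R^3$*, J. Knot Theory Ramifications 4 (1995).
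8. S. Dzhenzher, A. Skopenkov, *A quadratic estimation for the Kühnel conjecture on embeddings*, preprint, 2022.
9. C. Even-Zohar, J. Hass, N. Linial, T. Nowik, *The distribution of knots in the Petaluma model*, Algebr. Geom. Topol. 18 (2018); arXiv:1706.06571.
10. R. Fulek, J. Kynčl, *$\mathbb Z_2$-genus of graphs and minimum rank of partial symmetric matrices*, SoCG 2019.
11. J. Geisz, C. Peterson, C. Shonkwiler, *Trefoil probabilities and polyhedra*, arXiv:2609.24860.
12. M. Goussarov, *Interdependent modifications of links and invariants of finite degree*, Topology 37 (1998), 595–602.
13. Y. Hirano, *Improved lower bound for the number of knotted Hamiltonian cycles in spatial embeddings of complete graphs*, J. Knot Theory Ramifications 19 (2010).
14. K. Millett, *Monte Carlo explorations of polygonal knot spaces*, in Knots in Hellas '98, World Scientific, 2000.
15. H. Morishita, R. Nikkuni, *Generalizations of the Conway–Gordon theorems and intrinsic knotting on complete graphs*, J. Math. Soc. Japan 71 (2019), 1223–1241.
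16. Z. Nie, A. Y. Wang, *Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry*, J. Combin. Theory Ser. A 134 (2015).
17. N. Pippenger, *Knots in random walks*, Discrete Appl. Math. 25 (1989).
18. M. Polyak, O. Viro, *On the Casson knot invariant*, J. Knot Theory Ramifications 10 (2001).
19. R. Proctor, *Representations of $\mathfrak{sl}(2,\mathbb C)$ on posets and the Sperner property*, SIAM J. Algebraic Discrete Methods 3 (1982).
20. R. Smolensky, *On representations by low-degree polynomials*, FOCS 1993.
21. D. W. Sumners, S. G. Whittington, *Knots in self-avoiding walks*, J. Phys. A 21 (1988).
22. S. Witte, *Link Nomenclature, Random Grid Diagrams, and Markov Chain Methods in Knot Theory*, PhD thesis, University of California, Davis, 2019.
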